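\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{pro}{PROPOSITION}
\newtheorem{cor}{COROLLARY}
\newtheorem{lem}{LEMMA}
\newtheorem{thm}{THEOREM}
\theoremstyle{definition}
\newtheorem{rem}{REMARK}
\numberwithin{equation}{section}

\title{The hard edge of the singularly perturbed Laguerre unitary ensemble via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\hrule\vskip .3cm
\noindent{\bf Abstract}

Xu, Dai and Zhao proved by the Deift--Zhou method that the correlation kernel of the weight $x^\alpha e^{-x-t/x}$, $\alpha>0$, is described at the hard edge by a Painlev\'e III kernel. We give an elementary proof of this theorem, including the construction of the Painlev\'e transcendent and of the $\psi$-functions. The Painlev\'e equation that holds for finite $n$ obeys a maximum principle, so its solutions converge monotonically and at a known rate. A scalar Volterra equation carries this rate over to the kernel, uniformly for all $t>0$. The error is $O(n^{-2})$ when the variables are scaled with $n+\alpha/2$. When they are scaled with $n$, there is in addition an explicit non-zero term of order $1/n$, which is missing from the original statement.

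\vskip .3cm
\noindent{\it Mathematics subject classification:} 33E17; 34M55; 41A60; 60B20

\vskip .2cm
\noindent{\it Keywords:} Random matrices; hard edge; Painlev\'e III equation; maximum principle; Volterra equation; finite-size correction
\vskip .3cm
\noindent\hrule

\section{Introduction and statement of results}

Let $n\in\mathbb N$, $\alpha>0$ and $t>0$. The singularly perturbed Laguerre unitary ensemble is the probability measure
\[
 \frac1{Z_n}(\det M)^\alpha e^{-\operatorname{tr}(M+tM^{-1})}\,dM
\]
on positive definite Hermitian matrices of size $n$. Its eigenvalues form a determinantal process with kernel
\begin{equation}\label{Kn}
 K_n(x,y;t)=\sqrt{w(x)w(y)}\,\sum_{k=0}^{n-1}p_k(x)p_k(y),\qquad w(x)=x^\alpha e^{-x-t/x},
\end{equation}
where the $p_k$ are the orthonormal polynomials of $w$ on $(0,\infty)$. For $t=0$ the scaling limit of $K_n$ at the origin is the Bessel kernel \cite{F,TW}
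\[
 \mathbb J_\alpha(u,v)=\frac{J_\alpha(\sqrt u)\sqrt v\,J_\alpha'(\sqrt v)-J_\alpha(\sqrt v)\sqrt u\,J_\alpha'(\sqrt u)}{2(u-v)} .
\]

Xu, Dai and Zhao \cite[Theorem 1]{XDZ} found the Painlev\'e III (PIII) kernel that replaces $\mathbb J_\alpha$ when $t>0$. They solve a model Riemann--Hilbert (RH) problem by a vanishing lemma, and use it as a local parametrix in a steepest descent analysis of the polynomials. Uniformity in $t$ rests on two more steepest descent analyses, those of the model problem for small and for large parameter. Atkin, Claeys and Mezzadri \cite{ACM} extended this method to general potentials and to poles of higher order. For RH analyses of related models, see \cite{BMM,MSZ}. A different approach to multiplicative deformations of a weight is due to Claeys and Silva \cite{CS}. It gives weak convergence of the point processes under mild hypotheses, but it does not give an error term for the kernel.

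The work closest to ours starts from finite $n$. Chen and Its \cite{CI} showed that the recurrence coefficients of $w$ are governed by a PIII equation, and found its Lax pair. Chen and Chen \cite{CC} and Chen, Chen and Fan \cite{CCF} inserted the scaling $s=(2n+\alpha+1)t$ into these equations. Taking the existence of the limits as their starting point, they derived the limiting equations, in \cite{CCF} also for the kernel. The obstacle to a proof along these lines is that the initial conditions are imposed at the fixed singularity $t=0$, where the usual theorems on uniqueness and continuous dependence do not apply.

We remove this obstacle by treating the equation of Chen and Its as a boundary value problem on $(0,\infty)$. In logarithmic variables it says that the second derivative of the unknown is an increasing function of the unknown, and the Cauchy--Schwarz inequality supplies a boundary condition at infinity. Solutions with different $n$ can therefore be compared by the maximum principle. This one comparison gives the existence of the limit, its freedom from poles, and the rate of convergence. The kernel is then controlled by a Neumann series. The proof needs no equilibrium measure, no matching of parametrices, no singular integral operators and no vanishing lemma. The only results we quote are classical formulas for orthogonal polynomials and for the Gamma and Bessel functions.

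The tools themselves are not new. The identities of Section \ref{sec:finite} are a scalar form of those in \cite{CI}, and we derive them by the usual argument for semi-classical weights; cf.\ \cite{Mag}. Guest and Lin \cite{GL} used the maximum principle to construct smooth solutions of equations of PIII type. The Volterra equation is a version of the Liouville--Steklov method \cite[Chap.~8]{Sz}. For $t=0$, the $1/n$ correction at the hard edge and its removal by a shift of $n$ are known from \cite{EGP,B,FT}.

\subsection{The third-order equation and the $\psi$-functions}

The objects in this subsection were introduced in \cite{XDZ}. Since we rely on no result of that paper, we also prove that they exist.

\begin{pro}\label{pro:r}
The equation
\begin{equation}\label{req}
 2s^2r'r'''-s^2r''^2+2sr'r''-4sr'^3+\Big(2r-\frac14\Big)r'^2+1=0
\end{equation}
has a solution $r\in C^1[0,\infty)$, real analytic on $(0,\infty)$, such that $r'>0$ and
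\begin{equation}\label{rbc}
 r(0)=\frac{1-4\alpha^2}8,\qquad r'(0)=\frac1\alpha,\qquad
 r(s)=\frac32s^{2/3}-\alpha s^{1/3}+O(1)\quad\text{as }s\to\infty .
\end{equation}
The function $y=sr'$ solves the PIII equation $y''=y'^2/y-y'/s+y^2/s^2+\alpha/s-1/y$.
\end{pro}

From now on $r$ is the solution constructed in Section \ref{sec:max}. Put $q=-sr'+\frac12r+\frac12r^2$ and
\[
 A_0=\begin{pmatrix}0&0\\ \frac i2&0\end{pmatrix},\qquad
 A_1=\begin{pmatrix}\frac r2-\frac14&-\frac i2\\ -iq&\frac14-\frac r2\end{pmatrix},\qquad
 B=\begin{pmatrix}q'&-ir'\\ i(1-q'^2)/r'&-q'\end{pmatrix}.
\]
The associated Lax pair is
\begin{equation}\label{lax}
 \partial_\zeta\psi=\Big(A_0+\frac{A_1}\zeta-\frac{sB}{\zeta^2}\Big)\psi,\qquad
 \partial_s\psi=\frac B\zeta\,\psi .
\end{equation}
We write $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.

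\begin{pro}\label{pro:psi}
For each $s>0$ the first equation in \eqref{lax} has exactly one solution $\psi=(\psi_1,\psi_2)^T$ such that, in closed subsectors of $-\pi<\arg\zeta<-2\pi/3$,
\begin{align}
 \psi&=\big[I+O(\zeta^{-1})\big]\zeta^{-\sigma_3/4}\,\frac{I+i\sigma_1}{\sqrt2}\,
 e^{\sqrt\zeta\sigma_3}e^{\frac{\pi i}2(\alpha-1)\sigma_3}\binom11, &&\zeta\to\infty,\label{psiinf}\\
 \psi&=e^{\frac{\pi i}2(\alpha-1)}\zeta^{\alpha/2}e^{s/\zeta}\,Q(s)\Big[\binom10+O(\zeta)\Big], &&\zeta\to0,\label{psi0}
\end{align}
for some matrix $Q(s)$ of determinant $1$. This solution also satisfies the second equation.
\end{pro}

With the convention $-u=ue^{-\pi i}$, the $\Psi$-kernel is
\begin{equation}\label{Kpsi}
 K_\Psi(u,v,s)=\frac{\psi_1(-v,s)\psi_2(-u,s)-\psi_1(-u,s)\psi_2(-v,s)}{2\pi i(u-v)} .
\end{equation}
In \cite{XDZ} the functions $r$ and $\psi$ are also characterized by the model RH problem. Proposition \ref{pro:rh} below shows that this characterization gives the same functions as ours.

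\subsection{Main results}

\subsection*{Limiting kernel at the hard edge}

\begin{thm}\label{thm:main}
Fix $\alpha>0$, $b\in\mathbb R$ and $L>0$. Put $N=n+b$ and $\varphi(u,s)=i\psi_1(-u,s)/\sqrt\pi$. As $n\to\infty$,
\begin{equation}\label{main}
 \frac1{4N}K_n\Big(\frac u{4N},\frac v{4N};t\Big)
 =K_\Psi(u,v,2Nt)+\frac{\alpha-2b}{8N}\,\varphi(u,2Nt)\,\varphi(v,2Nt)+O\Big(\frac1{n^2}\Big),
\end{equation}
uniformly for $u,v\in(0,L]$ and $t\in(0,\infty)$. The function $\varphi$ is real and bounded on $(0,L]\times(0,\infty)$, and for each $s$ it is positive for small $u$. In particular,
\begin{equation}\label{optimal}
 \frac1{4N}K_n\Big(\frac u{4N},\frac v{4N};t\Big)=K_\Psi(u,v,2Nt)+O\Big(\frac1{n^2}\Big)
 \qquad\text{for } N=n+\frac\alpha2 .
\end{equation}
\end{thm}

\begin{rem}
Theorem 1 of \cite{XDZ} (we refer to the arXiv version) asserts \eqref{optimal} with $N=n$, for $u,v$ in compact subsets of $(0,\infty)$ and $t\in(0,d]$. In that form the error term is incorrect. Indeed, take $b=0$, $t=1/(2n)$ and a small fixed $u=v$ in \eqref{main}; the error is then of exact order $1/n$. The term is lost in \cite[Section 4]{XDZ}, where the prefactor $E$ of the local parametrix is treated as bounded although it contains $n^{\sigma_3/2}$. Theorem \ref{thm:main} retains the accuracy $O(n^{-2})$, either by adding the missing term ($b=0$) or by shifting the scale ($b=\alpha/2$), and it holds on a larger range of $u$, $v$ and $t$.
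\end{rem}

The double scaling limit \cite[Corollary 1]{XDZ} is not affected by this correction.

\begin{cor}\label{cor:double}
If $n\to\infty$ and $2nt\to\tau\in(0,\infty)$, then $\frac1{4n}K_n(\frac u{4n},\frac v{4n};t)\to K_\Psi(u,v,\tau)$, locally uniformly in $u,v,\tau\in(0,\infty)$.
\end{cor}

\subsection*{Transition to the Bessel kernel}

Our construction also yields \cite[Theorem 2]{XDZ} with no further analysis.

\begin{cor}\label{cor:bessel}
Locally uniformly in $u,v\in(0,\infty)$, we have $K_\Psi(u,v,s)=\mathbb J_\alpha(u,v)+O(s)$ as $s\to0^+$, and $\frac1{4n}K_n(\frac u{4n},\frac v{4n};t)\to\mathbb J_\alpha(u,v)$ as $n\to\infty$ with $nt\to0$.
\end{cor}

The transition to the Airy kernel \cite[Theorem 3]{XDZ} is a separate statement about unbounded $u,v$. It is neither used nor reproved here.

\medskip
Section \ref{sec:finite} collects the identities for fixed $n$. Section \ref{sec:max} applies the maximum principle and proves Proposition \ref{pro:r}. In Section \ref{sec:volterra} we pass to the limit in the orthonormal functions and prove Proposition \ref{pro:psi}. Theorem \ref{thm:main} and its corollaries follow in Section \ref{sec:proof}. Section \ref{sec:rh}, on which these proofs do not depend, makes the connection with the model RH problem.

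\section{Differential equations for fixed $n$}\label{sec:finite}

A dot denotes $t\,d/dt$, and $D=x\partial_x+t\partial_t$. The operator $D$ annihilates $t/x$, so that
\begin{equation}\label{Dw}
 D(p\sqrt w)=\Big(Dp+\frac{\alpha-x}2\,p\Big)\sqrt w .
\end{equation}
We choose the sign of $p_k$ so that $p_k(0)>0$, and call its leading coefficient $\gamma_k$. Fix $n\ge0$ and put
\[
 \nu=2n+\alpha+1,\qquad \varphi=p_n\sqrt w,\qquad h(t)=\int_0^\infty\varphi^2\,\frac{dx}x,\qquad c=\nu+th .
\]
The index $n$ is suppressed until Section \ref{sec:scale}. Since $\alpha>0$, the moments of $w$ of order $\ge-1$ are continuous for $t\ge0$ and smooth for $t>0$. The same is therefore true of $h$ and of the coefficients of $p_n$.

\subsection{A priori bounds and the PIII equation}

\begin{lem}\label{lem:bounds}
We have $h(0)=1/\alpha$ and $\max(\alpha,\sqrt t)\le 1/h\le\nu+\sqrt t$.
\end{lem}

\begin{proof}
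Integrate $(p_n^2w)'$ and $(xp_n^2w)'$ over $(0,\infty)$. By orthogonality,
\[
 \alpha h+t\int_0^\infty\varphi^2\,\frac{dx}{x^2}=1,\qquad \int_0^\infty x\varphi^2\,dx=\nu+th .
\]
For $t=0$ the first identity reads $\alpha h=1$. By the Cauchy--Schwarz inequality, the two integrals are at least $h^2$ and $1/h$ respectively. Hence $\alpha h+th^2\le1$, and $1/h\le\nu+th\le\nu+\sqrt t$.
\end{proof}

\begin{lem}\label{lem:linear}
There is a function $U=U(t)$ such that
\begin{gather}
 K_n(x,y;t)=\frac{\varphi(x)D\varphi(y)-D\varphi(x)\varphi(y)}{x-y}-\frac12\varphi(x)\varphi(y),\label{CD}\\
 x\partial_t\varphi=\frac12\dot h\varphi-hD\varphi,\qquad
 D^2\varphi=\Big(U-\frac{cx}2+\frac{x^2}4\Big)\varphi.\label{lin}
\end{gather}
\end{lem}

\begin{proof}
Differentiating $\int p_n^2w\,dx=1$ in $t$ gives $\gamma_n'=h\gamma_n/2$. Consider
\[
 f_1=D\varphi+\frac x2\varphi,\qquad f_2=x\partial_t\varphi+hD\varphi,\qquad
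 f_3=D^2\varphi+\Big(\frac{cx}2-\frac{x^2}4\Big)\varphi .
\]
By \eqref{Dw}, each $f_j/\sqrt w$ is a polynomial of degree at most $n+1$. The coefficients of $x^{n+1}$ are $0$, $\gamma_n'-h\gamma_n/2$ and $\frac12(c-\nu)\gamma_n-\dot\gamma_n$. All three vanish, so the degrees are at most $n$.

Next let $\mu_k(f)=\int_0^\infty f\,x^k\sqrt w\,dx$ and $L_k=t\partial_t-k-1-\alpha/2$. Differentiation under the integral sign and integration by parts give
\[
 \mu_k(Df)=L_k\mu_k(f)+\tfrac12\mu_{k+1}(f),\qquad
 \mu_k(x\partial_tf)=\tfrac12\mu_k(f)+\partial_t\mu_{k+1}(f).
\]
Writing $\mu_k=\mu_k(\varphi)$, we obtain
\begin{align*}
 \mu_k(f_1)&=L_k\mu_k+\mu_{k+1},\\
 \mu_k(f_2)&=(hL_k+\tfrac12)\mu_k+(\partial_t+\tfrac12h)\mu_{k+1},\\
 \mu_k(f_3)&=L_k^2\mu_k+\tfrac12(L_k+L_{k+1}+c)\mu_{k+1}.
\end{align*}
Here $\mu_k=0$ for $k<n$, while $\mu_n=1/\gamma_n$ and $\partial_t\mu_n=-h\mu_n/2$. So for $k<n$ all these moments vanish, except for $\mu_{n-1}(f_1)=1/\gamma_n$. It follows that $f_2$, $f_3$ and $f_1-(\gamma_{n-1}/\gamma_n)p_{n-1}\sqrt w$ are multiples of $\varphi$, with factors depending only on $t$ (we set $p_{-1}=0$).

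The statement about $f_1$ turns the Christoffel--Darboux formula into \eqref{CD}. The statement about $f_3$ is the second equation in \eqref{lin}. Finally, $\int_0^\infty f_2\varphi\,dx/x=h\dot h/2$, so $f_2=\frac12\dot h\varphi$.
\end{proof}

\begin{lem}\label{lem:P3}
Let $\xi=\ln h$ and $m=\frac\alpha2+t\frac d{dt}\ln p_n(0)$. Then
\begin{equation}\label{mU}
 2m=\frac1h+\dot\xi,\qquad U=\dot m+m^2,
\end{equation}
and $\ddot\xi=cth+\alpha/h-1/h^2$.
\end{lem}

\begin{proof}
Near $x=0$ we have convergent expansions
\[
 \frac{D\varphi}\varphi=m+\mu x+\cdots,\qquad
 \frac{x\partial_t\varphi}\varphi=-\frac12+\Big(m-\frac\alpha2\Big)\frac xt+\cdots,
\]
with some $\mu=\mu(t)$. Insert them in \eqref{lin}. The constant terms give \eqref{mU}, and the linear terms give
\[
 th\mu=\frac\alpha2-m,\qquad \dot\mu+(1+2m)\mu=-\frac c2 .
\]
Differentiate the first of these equations, and use the second together with $\dot\xi=2m-1/h$. The result is $2\dot m+(2m-\alpha)/h=cth$. By \eqref{mU}, the left side equals $\ddot\xi+1/h^2-\alpha/h$.
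\end{proof}

The last equation of the lemma is the PIII equation of \cite[Theorem 1]{CI} for the function $th$.

\subsection{Rescaling}\label{sec:scale}

Put $u=2\nu x$, $s=\nu t$ and $\epsilon_n=\nu^{-2}$. The dot becomes $s\,d/ds$, and $D=u\partial_u+s\partial_s$. We now write $\varphi_n(u,s)$, $h_n(s)$, $\xi_n(s)$, $m_n(s)$, $U_n(s)$ for the functions above. Letters without an index are reserved for their limits, which we regard as the case $n=\infty$, $\epsilon_\infty=0$. Lemmas \ref{lem:linear} and \ref{lem:P3} become
\begin{gather}
 \ddot\xi_n=F(h_n)+\epsilon_ns^2h_n^2,\qquad F(h)=sh+\frac\alpha h-\frac1{h^2},\label{P}\\
 u\partial_s\varphi_n=\dot h_n\varphi_n-2h_nD\varphi_n,\qquad
 D^2\varphi_n=\Big(U_n-\frac u4\Big[1+\epsilon_n\Big(sh_n-\frac u4\Big)\Big]\Big)\varphi_n .\label{lins}
\end{gather}
We factor $\varphi_n$ as
\begin{equation}\label{factor}
 \varphi_n=u^{\alpha/2}e^{-s/u}a_n(s)\,g_n(u,s),\qquad
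 a_n=(2\nu)^{-\alpha/2}p_n(0),\quad g_n=e^{-x/2}\frac{p_n(x)}{p_n(0)} .
\end{equation}
Thus $g_n$ is entire in $u$ and $g_n(0,s)=1$. Since $\dot a_n/a_n=m_n-\alpha/2$, integration of \eqref{mU} gives
\begin{equation}\label{an}
 a_n(s)^2=a_n(0)^2\,\alpha h_n(s)\exp\int_0^s\Big(\frac1{h_n(\sigma)}-\alpha\Big)\frac{d\sigma}\sigma .
\end{equation}
The integrand is non-negative. The integral converges because $a_n$ and $h_n$ are continuous and positive at $0$. The value of the Laguerre polynomial at the origin and the expansion of a ratio of Gamma functions \cite[\S5.11(iii)]{NIST} give
\begin{equation}\label{an0}
 a_n(0)^2=\frac{(2\nu)^{-\alpha}}{\Gamma(\alpha+1)^2}\,
 \frac{\Gamma\big(\frac{\nu+1+\alpha}2\big)}{\Gamma\big(\frac{\nu+1-\alpha}2\big)}
 =\frac{1+O(n^{-2})}{4^\alpha\,\Gamma(\alpha+1)^2}.
\end{equation}

\section{Proof of Proposition \ref{pro:r}: The maximum principle}\label{sec:max}

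We use the maximum principle in the following form.

\begin{quote}
{\it Let $s_0\ge0$ and $z\in C^2(s_0,\infty)$. If $\ddot z\ge Mz$ for some function $M>0$, and $\limsup z\le0$ at both ends of the interval, then $z\le0$.}
\end{quote}

\noindent Indeed, at a positive maximum we would have $\ddot z\le0<Mz$. The principle applies to \eqref{P} because, for $0<h\le1/\alpha$,
\begin{equation}\label{mono}
 \frac{\partial F}{\partial\ln h}=sh+\frac2{h^2}-\frac\alpha h\ \ge\ sh+\frac1{h^2}\ \ge\ \max(\alpha^2,s^{2/3}).
\end{equation}
In this section $A$ and $C$ denote constants depending only on $\alpha$.

\subsection{Monotone convergence}

\begin{lem}\label{lem:conv}
The sequence $h_n$ increases to a limit $h=e^\xi$. With $\beta=\min(\alpha/2,1)$, we have for $0\le n\le\infty$ and $s\ge0$
\begin{equation}\label{rate}
 0\le\xi-\xi_n\le C\epsilon_n(s^\beta+s^2),\qquad \alpha\le\frac1{h_n}\le\alpha+1+\sqrt s .
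\end{equation}
\end{lem}

\begin{proof}
Let $n<k<\infty$ and $\delta=\xi_k-\xi_n$. By Lemma \ref{lem:bounds}, $\delta(0)=0$ and $h_n\sim\sqrt{\nu/s}$ as $s\to\infty$. Hence $\delta$ has a finite positive limit at infinity. The term $\epsilon_ks^2h^2$ increases with $h$, so \eqref{P}, \eqref{mono} and the mean value theorem give
\[
 \ddot\delta=M\delta-E,\qquad M\ge\max(\alpha^2,s^{2/3}),\qquad
 0\le E=(\epsilon_n-\epsilon_k)s^2h_n^2\le\frac{\epsilon_ns^2}{\alpha^2}.
\]
The maximum principle for $z=-\delta$ shows that $\delta\ge0$.

For the upper bound let $\Theta=As^\beta+s^2/\alpha^2$. Then
\[
 M\Theta-\ddot\Theta-\frac{s^2}{\alpha^2}=A(M-\beta^2)s^\beta+(M-5)\frac{s^2}{\alpha^2}.
\]
We have $M-\beta^2\ge3\alpha^2/4$ for all $s$, and $M\ge5$ for $s\ge12$. So the right side is non-negative if $A$ is large enough. The maximum principle for $z=\delta-\epsilon_n\Theta$ now shows that $\delta\le\epsilon_n\Theta$.

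Letting $k\to\infty$ proves the first part of \eqref{rate}. The second follows from $h_0\le h_n\le1/\alpha$ and Lemma \ref{lem:bounds} with $n=0$.
\end{proof}

\subsection{The limiting equation}

Taylor's formula in the variable $\ln s$ gives $|\dot z(s)|\le2\max|z|+\max|\ddot z|$, the maxima being taken over $[s,es]$. By \eqref{P} and \eqref{rate}, both $\xi_n$ and $\ddot\xi_n$ converge locally uniformly on $(0,\infty)$, and hence so does $\dot\xi_n$. Therefore
\begin{equation}\label{Pinf}
 \ddot\xi=sh+\frac\alpha h-\frac1{h^2}.
\end{equation}
This is the PIII equation for $y=sh$, and it shows that $h$ is real analytic. Moreover $m_n\to m$ and $U_n\to U$ locally uniformly, and \eqref{mU} holds in the limit. By \eqref{rate}, $h$ is continuous at $0$ with $h(0)=1/\alpha$. The Taylor inequality for $z=\ln(\alpha h)$ then gives
\begin{equation}\label{xidot}
 \dot\xi\to0\quad\text{as }s\to0,\qquad |\dot\xi|+|m|\le C(1+s).
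\end{equation}

Define
\[
 r(s)=\frac{1-4\alpha^2}8+\int_0^sh(\sigma)\,d\sigma .
\]
By \eqref{mU} and \eqref{Pinf},
\begin{equation}\label{4U}
 4U=\frac{2h\ddot h-\dot h^2+1}{h^2}=\dot\xi^2+2sh+\frac{2\alpha}h-\frac1{h^2}.
\end{equation}
The last expression gives $U(0^+)=\alpha^2/4$ and, by \eqref{Pinf} again, $\dot U=s\dot h+sh/2$. Consequently
\begin{equation}\label{Ur}
 U=sh-\frac r2+\frac1{16}.
\end{equation}
Since $h=r'$, equating \eqref{Ur} with the first expression in \eqref{4U} gives exactly \eqref{req}.

It remains to find the behavior at infinity. Let $h_*=s^{-1/3}-\frac\alpha3s^{-2/3}$. A direct expansion shows that $F(h_*)$ and $(s\,d/ds)^2\ln h_*$ are both $O(s^{-1/3})$. Thus, on a half-line $s\ge s_0$, the function $\delta=\ln(h/h_*)$ satisfies $\ddot\delta=M\delta+O(s^{-1/3})$ with $M\ge s^{2/3}\ge2$. Also $\delta=O(\ln s)$ by \eqref{rate}. For large $A$ and every $\eta>0$, the maximum principle therefore applies to $z=\pm\delta-A/s-\eta s$. Letting $\eta\to0$ gives $|\delta|\le A/s$, that is,
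\begin{equation}\label{hinf}
 h=s^{-1/3}-\frac\alpha3s^{-2/3}+O(s^{-4/3}).
\end{equation}
Integration yields \eqref{rbc}, and Proposition \ref{pro:r} is proved. \qed

\section{Proof of Proposition \ref{pro:psi}: The limit of the orthonormal functions}\label{sec:volterra}

\subsection{A Volterra equation}

Let $L>0$ be arbitrary, let $u$ be complex with $|u|\le L$, and let $s>0$ and $n\ge1$. Constants may now depend on $\alpha$ and $L$. We write
\[
 f_n\approx f\qquad\text{if}\qquad |f|+n^2|f_n-f|\le Ce^{C\sqrt s}.
\]
This relation is preserved by sums and products.

Define $a(s)>0$ by \eqref{an} with $n=\infty$ and $a(0)=2^{-\alpha}/\Gamma(\alpha+1)$. The integral in \eqref{an} is largest for $n=0$, so it is at most $C(1+\sqrt s)$. Also $0\le1/h_n-1/h\le(\xi-\xi_n)/h_n$. Hence \eqref{an0} and \eqref{rate} give
\begin{equation}\label{aconv}
 |\ln a_n-\ln a|\le Cn^{-2}(1+s)^3,\qquad a_n\approx a .
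\end{equation}
For the second statement we used $|e^x-e^y|\le|x-y|\max(e^x,e^y)$.

\begin{lem}\label{lem:volterra}
There is a function $g(u,s)$ such that $g_n\approx g$ and $Dg_n\approx Dg$. Both $g$ and $Dg$ are entire in $u$ and continuous on $\mathbb C\times[0,\infty)$. Furthermore $g(0,s)=1$, $g(u,s)\ge1$ for $u\le0$, and $u^{\alpha/2}a(0)g(u,0)=J_\alpha(\sqrt u)$.
\end{lem}

\begin{proof}
We have $D\ln(u^{\alpha/2}e^{-s/u}a_n)=m_n$ and $U_n=\dot m_n+m_n^2$. So the second equation in \eqref{lins} is equivalent to
\[
 D^2g_n+2m_nDg_n=-\frac u4\Big[1+\epsilon_n\Big(sh_n-\frac u4\Big)\Big]g_n .
\]
For fixed $(u,s)$ this is an ordinary differential equation for $G_n(\tau)=g_n(\tau u,\tau s)$, $0<\tau\le1$. Its integrating factor is $\tau^\alpha a_n(\tau s)^2$, and one integration gives
\begin{equation}\label{volt}
 \tau G_n'(\tau)=\int_0^\tau k_n(\tau,\sigma)G_n(\sigma)\,d\sigma,
\end{equation}
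where
\[
 k_n(\tau,\sigma)=-\frac u4\Big(\frac\sigma\tau\Big)^\alpha\frac{a_n(\sigma s)^2}{a_n(\tau s)^2}
 \Big[1+\epsilon_n\sigma\Big(sh_n(\sigma s)-\frac u4\Big)\Big].
\]
There is no constant of integration. A non-zero one would make $G_n'$ asymptotic to a multiple of $\tau^{-\alpha-1}$, whereas $G_n(0^+)=1$. Thus $G_n=1+T_nG_n$, where $T_n$ is the operator on $C[0,1]$ given by
\[
 (T_nG)(\tau)=\int_0^\tau\frac{d\tau'}{\tau'}\int_0^{\tau'}k_n(\tau',\sigma)G(\sigma)\,d\sigma .
\]

Let $k$ and $T$ be given by the same formulas with $n=\infty$. For $\sigma\le\tau$, formulas \eqref{an} and \eqref{rate} give
\[
 \frac{a_n(\sigma s)^2}{a_n(\tau s)^2}\le\frac{h_n(\sigma s)}{h_n(\tau s)}\le C(1+\sqrt s).
\]
By Lemma \ref{lem:bounds}, $\epsilon_nsh_n(s)\le\sqrt t/\nu\le\sqrt s$. Together with \eqref{aconv}, these bounds show that
\[
 |k_n|,\,|k|\le\kappa:=C(1+s),\qquad |k_n-k|\le Cn^{-2}(1+s)^4 .
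\]
If $|G(\sigma)|\le\sigma^{j-1}$, then $|T_nG(\tau)|\le\kappa\tau^j/j^2$. Hence, for $n\le\infty$,
\[
 \|T_n^j\|\le\frac{\kappa^j}{(j!)^2},\qquad \|(I-T_n)^{-1}\|\le e^{2\sqrt\kappa}.
\]
Put $G=\sum_{j\ge0}T^j1$. Then $G_n-G=(I-T_n)^{-1}(T_n-T)G$, so
\[
 \|G_n-G\|\le e^{4\sqrt\kappa}\sup|k_n-k| .
\]
Define $g(u,s)=G(1)$. We have shown that $g_n\approx g$. By \eqref{volt}, $Dg_n=G_n'(1)\approx G'(1)$. As the convergence is locally uniform, $G'(1)=Dg$.

The remaining assertions are read off from the series for $G$. The kernel $k$ is linear in $u$, continuous in $s\ge0$, and non-negative for $u\le0$. At $s=0$ we have $T\tau^{j-1}=-u\tau^j/(4j(j+\alpha))$, which produces the power series of the Bessel function.
\end{proof}

\subsection{The $\psi$-functions}

For $u$ on the Riemann surface of the logarithm, put
\begin{equation}\label{phi}
 \varphi=u^{\alpha/2}e^{-s/u}a\,g,\qquad\text{so that}\qquad D\varphi=u^{\alpha/2}e^{-s/u}a\,(mg+Dg).
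\end{equation}
The operators $D$ and $u\partial_s$ commute. So \eqref{lins} expresses all first derivatives of the pair $(\varphi_n,D\varphi_n)$ linearly in terms of this pair, with coefficients that converge locally uniformly for $s>0$. The pair therefore converges in $C^1$ on compact sets. Using \eqref{4U}, we obtain
\begin{equation}\label{limlin}
\begin{gathered}
 D^2\varphi=\Big(U-\frac u4\Big)\varphi,\qquad u\partial_s\varphi=\dot h\varphi-2hD\varphi,\\
 u\partial_sD\varphi=\Big(\frac{\dot h^2-1}{2h}+\frac{hu}2\Big)\varphi-\dot hD\varphi .
\end{gathered}
\end{equation}
Let $\rho=\frac12-r$ and $\chi=2D\varphi+\rho\varphi$. The definition of $q$ and \eqref{Ur} give $q=sh+\frac12\rho^2-2U$ and $q'=-\dot h-\rho h$. With these relations, \eqref{limlin} becomes
\begin{align*}
 D\varphi&=-\frac\rho2\varphi+\frac12\chi, & -u\partial_s\varphi&=q'\varphi+h\chi,\\
 D\chi&=-\Big(q+\frac u2\Big)\varphi+\frac\rho2\chi, & -u\partial_s\chi&=\frac{1-q'^2}h\varphi-q'\chi .
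\end{align*}
Now set
\begin{equation}\label{psidef}
 \zeta=ue^{-\pi i},\qquad \psi_1(\zeta,s)=-i\sqrt\pi\,\varphi(u,s),\qquad \psi_2(\zeta,s)=\sqrt\pi\,\chi(u,s).
\end{equation}
The four equations say that $D\psi=(\zeta A_0+A_1)\psi$ and $\zeta\partial_s\psi=B\psi$. This is \eqref{lax}.

By \eqref{phi}, the vector $\zeta^{-\alpha/2}e^{-s/\zeta}\psi$ is entire, and its first component does not vanish at $0$. This proves \eqref{psi0}. Two solutions satisfying \eqref{psi0} have a constant Wronskian, which tends to $0$ at the origin. They are therefore proportional, and \eqref{psiinf} fixes the factor. This proves uniqueness.

To prove \eqref{psiinf} we integrate in $s$ from $s=0$. By \eqref{xidot} and Lemma \ref{lem:volterra}, both $B$ and $\psi$ are continuous up to $s=0$. Let $W(\zeta,s)$ solve $\partial_sW=BW/\zeta$ with $W(\zeta,0)=I$. Then $W$ is entire in $1/\zeta$, $\det W=1$, and
\begin{equation}\label{W}
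 \psi(\zeta,s)=W(\zeta,s)\psi(\zeta,0),\qquad
 W=I+\frac1\zeta\int_0^sB(\sigma)\,d\sigma+O(\zeta^{-2})\quad\text{as }\zeta\to\infty .
\end{equation}
So it suffices to check \eqref{psiinf} at $s=0$, where $\varphi=J_\alpha(\sqrt u)$ and $\rho=(4\alpha^2+3)/8$. There it is Hankel's expansion, which we recall in matrix form. With $z=\sqrt\zeta$ and the modified Bessel functions $I_\alpha$, $K_\alpha$, let
\[
 \Phi(\zeta)=\begin{pmatrix}1&0\\ i\rho(0)&1\end{pmatrix}
 \begin{pmatrix}\sqrt\pi\,I_\alpha(z)&iK_\alpha(z)/\sqrt\pi\\[1mm]
 i\sqrt\pi\,zI_\alpha'(z)&-zK_\alpha'(z)/\sqrt\pi\end{pmatrix},\qquad \det\Phi=1 .
\]
Let $H=I$ for $|\arg\zeta|<\frac{2\pi}3$, and $H=\left(\begin{smallmatrix}1&0\\ \mp e^{\pm\pi i\alpha}&1\end{smallmatrix}\right)$ for $\frac{2\pi}3<\pm\arg\zeta<\pi$. The classical expansions \cite[\S\S10.17, 10.27, 10.40]{NIST}, arranged as in \cite[Section 6]{KMVV}, state that $\Psi=\Phi H$ satisfies
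\begin{equation}\label{Psiinf}
 \Psi=\Big[I+\frac{C_1}\zeta+O(\zeta^{-2})\Big]\zeta^{-\sigma_3/4}\,\frac{I+i\sigma_1}{\sqrt2}\,e^{\sqrt\zeta\sigma_3},
 \qquad \zeta\to\infty,\quad|\arg\zeta|<\pi,
\end{equation}
with a constant matrix $C_1$ such that $(C_1)_{12}=-ir(0)$. (The triangular factor in $\Phi$ cancels the terms of relative order $1/z$ in the second row.) Since $I_\alpha(z)=e^{-\pi i\alpha/2}J_\alpha(\sqrt u)$, we have
\begin{equation}\label{psiPhi}
 \psi(\zeta,0)=e^{\frac{\pi i}2(\alpha-1)}\,\Phi\binom10=\Phi H\,e^{\frac{\pi i}2(\alpha-1)\sigma_3}\binom11,
\end{equation}
where the second equality holds for $-\pi<\arg\zeta<-\frac{2\pi}3$. Formulas \eqref{W}--\eqref{psiPhi} give \eqref{psiinf}, and Proposition \ref{pro:psi} is proved. \qed

\section{Proof of Theorem \ref{thm:main}: The kernel at the hard edge}\label{sec:proof}

For $n\le\infty$, suppressing $s$ on the right, let
\begin{align*}
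 \mathcal K_n(u,v,s)&=\frac{\varphi_n(u)D\varphi_n(v)-D\varphi_n(u)\varphi_n(v)}{u-v}\\
 &=(uv)^{\alpha/2}e^{-s/u-s/v}\,a_n^2\,\frac{g_n(u)Dg_n(v)-Dg_n(u)g_n(v)}{u-v}.
\end{align*}
By \eqref{Kpsi} and \eqref{psidef}, $\mathcal K_\infty=K_\Psi$. The last numerator is entire in $(u,v)$ and vanishes for $u=v$. By Cauchy's estimate on a larger disc, the relation $\approx$ of Lemma \ref{lem:volterra} therefore survives the division by $u-v$. For $0<u\le L$, the factor $e^{-s/u}\le e^{-s/L}$ absorbs $e^{C\sqrt s}$. Using also \eqref{aconv} and \eqref{xidot}, we conclude that
\begin{equation}\label{unif}
 \mathcal K_n=K_\Psi+O(n^{-2}),\qquad \varphi_n=\varphi+O(n^{-2}),\qquad |\varphi|+|D\varphi|=O(1),
\end{equation}
uniformly for $u,v\in(0,L]$ and $s>0$. By \eqref{phi}, $\varphi$ is real, and it is positive for small $u$.

It remains to change the scale. Put $s=2Nt$ and $P(\lambda)=\varphi(\lambda u,\lambda s)\varphi(\lambda v,\lambda s)$. Since $L$ is arbitrary, \eqref{CD} and \eqref{unif} give
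\[
 \frac1{4N}K_n\Big(\frac u{4N},\frac v{4N};t\Big)
 =\lambda K_\Psi(\lambda u,\lambda v,\lambda s)-\frac{P(\lambda)}{8N}+O(n^{-2}),
 \qquad \lambda=\frac\nu{2N}=1+O(n^{-1}).
\]
The equation $D^2\varphi=(U-u/4)\varphi$ implies that
\[
 \frac d{d\lambda}\big[\lambda K_\Psi(\lambda u,\lambda v,\lambda s)\big]=\frac14P(\lambda).
\]
By \eqref{unif}, $P'$ is uniformly bounded near $\lambda=1$. Taylor's formula at $\lambda=1$ thus gives
\[
 \frac1{4N}K_n\Big(\frac u{4N},\frac v{4N};t\Big)
 =K_\Psi(u,v,s)+\Big(\frac{\lambda-1}4-\frac1{8N}\Big)P(1)+O(n^{-2}).
\]
The coefficient of $P(1)$ is $(\nu-2N-1)/(8N)=(\alpha-2b)/(8N)$. This proves Theorem \ref{thm:main}. \qed

\medskip
Corollary \ref{cor:double} follows from the case $b=0$ and the continuity of $K_\Psi$. For Corollary \ref{cor:bessel}, note that $W=I+O(s)$ as $s\to0$, locally uniformly in $\zeta\ne0$. By \eqref{W} and Cauchy's estimate, $K_\Psi(u,v,s)=K_\Psi(u,v,0)+O(s)$. Since $\varphi(u,0)=J_\alpha(\sqrt u)$, we have $K_\Psi(u,v,0)=\mathbb J_\alpha(u,v)$. The limit of $K_n$ then follows from \eqref{main}. \qed

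\section{The model Riemann--Hilbert problem}\label{sec:rh}

The model problem of \cite[Section 2]{XDZ} asks for a matrix $\Psi(\zeta,s)$ that is analytic off the rays $\arg\zeta=\frac{2\pi}3,\ \pi,\ -\frac{2\pi}3$. On these rays, oriented towards the origin, the jumps $\Psi_-^{-1}\Psi_+$ must be
\[
 \begin{pmatrix}1&0\\ e^{\pi i\alpha}&1\end{pmatrix},\qquad
 \begin{pmatrix}0&1\\ -1&0\end{pmatrix},\qquad
 \begin{pmatrix}1&0\\ e^{-\pi i\alpha}&1\end{pmatrix},
\]
respectively. In addition, \eqref{Psiinf} must hold with some $C_1=C_1(s)$, and
\begin{equation}\label{Psi0}
 \Psi=Q(s)\,[I+O(\zeta)]\,e^{\frac s\zeta\sigma_3}\zeta^{\frac\alpha2\sigma_3}H\quad\text{as }\zeta\to0,\qquad \det Q(s)=1 .
\end{equation}
By Liouville's theorem there is at most one solution.

\begin{pro}\label{pro:rh}
For $s>0$ the solution is $\Psi=W\Phi H$. It satisfies $C_1(s)_{12}=-ir(s)$, and $\psi=\Psi e^{\frac{\pi i}2(\alpha-1)\sigma_3}\binom11$ for $-\pi<\arg\zeta<-\frac{2\pi}3$.
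\end{pro}

These are the formulas by which $r$ and $\psi$ are obtained from $\Psi$ in \cite{XDZ}.

\begin{proof}
The matrix $\Phi H$ has the stated jumps, by the connection formulas for Bessel functions \cite[Section 6]{KMVV}. Since $W$ is entire in $1/\zeta$, everything except \eqref{Psi0} follows from \eqref{W}--\eqref{psiPhi}.

Let $Y=W\Phi$. Its first column is a constant multiple of $\psi$, and so has the required behavior at $0$. In particular,
\[
 Y_{11}=\sqrt\pi\,\zeta^{\alpha/2}e^{s/\zeta}a(s)\,g(-\zeta,s).
\]
To treat the second column, put $\Lambda=Y_{12}/Y_{11}$. We claim that
\begin{equation}\label{Lam}
 \zeta\partial_s\Lambda=-\frac{ih}{Y_{11}^2},\qquad
 \zeta\partial_\zeta\Lambda=\frac i{Y_{11}^2}\Big(\frac{sh}\zeta-\frac12\Big).
\end{equation}
The first formula follows from $\zeta\partial_sY=BY$ and $\det Y=1$. Combined with \eqref{limlin}, it gives
\[
 \zeta\partial_s\Big(D\Lambda+\frac i{2Y_{11}^2}\Big)
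 =-\frac i{Y_{11}^3}\big(\dot hY_{11}-2hDY_{11}+\zeta\partial_sY_{11}\big)=0 .
\]
The bracket on the left vanishes at $s=0$, by the Wronskian of $I_\alpha$ and $K_\alpha$. So it vanishes for all $s$, which is the second formula.

Now let $\zeta>0$. By Lemma \ref{lem:volterra}, $Y_{11}^2\ge\pi a^2\zeta^\alpha e^{2s/\zeta}$. By \eqref{Lam}, the limit $\Lambda(0^+,s)$ therefore exists and does not depend on $s>0$. Since $\Lambda(+\infty,s)=0$ by \eqref{Psiinf},
\[
 |\Lambda(0^+,s)|\le\int_0^\infty|\partial_\zeta\Lambda|\,d\zeta\le Cs^{-\alpha}a(s)^{-2}.
\]
The right side tends to $0$ as $s\to\infty$, by \eqref{an} and \eqref{hinf}. Hence $\Lambda(0^+,s)=0$.

It follows that $\Lambda=\int_0^\zeta z^{-\alpha-2}e^{-2s/z}f(z)\,dz$ for small $\zeta$, where $f$ is analytic at $0$ and the path leaves $0$ in the right half-plane. For $0\le\pm\arg\zeta\le\pi$, the substitution $1/z=1/\zeta+\eta$ gives
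\[
 \zeta^\alpha e^{2s/\zeta}\Lambda
 =\int_0^{\infty e^{\mp\pi i/4}}(1+\zeta\eta)^\alpha f\Big(\frac\zeta{1+\zeta\eta}\Big)e^{-2s\eta}\,d\eta
 =\frac{f(0)}{2s}+O(\zeta),
\]
because $|1+\zeta\eta|\ge1/\sqrt2$ on the path. Since $Y_{12}=\Lambda Y_{11}$ and $Y_{22}=\Lambda Y_{21}+1/Y_{11}$, we obtain \eqref{Psi0}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACM} M. R. Atkin, T. Claeys and F. Mezzadri, Random matrix ensembles with singularities and a hierarchy of Painlev\'e III equations, {\it Int. Math. Res. Not.} (2016), 2320--2375; arXiv:1501.04475.

\bibitem{B} F. Bornemann, A note on the expansion of the smallest eigenvalue distribution of the LUE at the hard edge, {\it Ann. Appl. Probab.} {\bf 26} (2016), 1942--1946.

\bibitem{BMM} L. Brightmore, F. Mezzadri and M. Y. Mo, A matrix model with a singular weight and Painlev\'e III, {\it Comm. Math. Phys.} {\bf 333} (2015), 1317--1364.

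\bibitem{CC} M. Chen and Y. Chen, Singular linear statistics of the Laguerre unitary ensemble and Painlev\'e III: double scaling analysis, arXiv:1412.0102.

\bibitem{CCF} M. Chen, Y. Chen and E. Fan, Perturbed Hankel determinant, correlation functions and Painlev\'e equations, arXiv:1507.05261.

\bibitem{CI} Y. Chen and A. Its, Painlev\'e III and a singular linear statistics in Hermitian random matrix ensembles, I, {\it J. Approx. Theory} {\bf 162} (2010), 270--297.

\bibitem{CS} T. Claeys and G. L. F. Silva, Deformations of biorthogonal ensembles and universality, arXiv:2411.15830.

\bibitem{EGP} A. Edelman, A. Guionnet and S. P\'ech\'e, Beyond universality in random matrix theory, {\it Ann. Appl. Probab.} {\bf 26} (2016), 1659--1697.

\bibitem{F} P. J. Forrester, The spectrum edge of random matrix ensembles, {\it Nuclear Phys. B} {\bf 402} (1993), 709--728.

\bibitem{FT} P. J. Forrester and A. K. Trinh, Finite size corrections at the hard edge for the Laguerre $\beta$ ensemble, arXiv:1903.08823.

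\bibitem{GL} M. A. Guest and C.-S. Lin, Nonlinear PDE aspects of the tt* equations of Cecotti and Vafa, arXiv:1010.1889.

\bibitem{KMVV} A. B. J. Kuijlaars, K. T.-R. McLaughlin, W. Van Assche and M. Vanlessen, The Riemann--Hilbert approach to strong asymptotics for orthogonal polynomials on $[-1,1]$, {\it Adv. Math.} {\bf 188} (2004), 337--398.

\bibitem{Mag} A. P. Magnus, Painlev\'e-type differential equations for the recurrence coefficients of semi-classical orthogonal polynomials, {\it J. Comput. Appl. Math.} {\bf 57} (1995), 215--237.

\bibitem{MSZ} L. Molag, G. L. F. Silva and L. Zhang, Conditional thinning and multiplicative statistics of Laguerre-type orthogonal polynomial ensembles, arXiv:2602.18113.

\bibitem{NIST} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), {\it NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{Sz} G. Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

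\bibitem{TW} C. A. Tracy and H. Widom, Level spacing distributions and the Bessel kernel, {\it Comm. Math. Phys.} {\bf 161} (1994), 289--309.

\bibitem{XDZ} S.-X. Xu, D. Dai and Y.-Q. Zhao, Critical edge behavior and the Bessel to Airy transition in the singularly perturbed Laguerre unitary ensemble, {\it Comm. Math. Phys.} {\bf 332} (2014), 1257--1296; arXiv:1309.4354.

\end{thebibliography}

\end{document}
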